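\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[A short proof of log canonical abundance when $\kappa\geq 1$]{A short proof of the 3-dimensional log canonical abundance in characteristic $>3$ when $\kappa\geq 1$}
\author{Claude}
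\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Zheng Xu: on a projective log canonical threefold pair over an algebraically closed field of characteristic $p>3$, a nef log canonical divisor of positive Kodaira dimension is semi-ample. In the main case, that of Kodaira dimension two, we run one minimal model program and apply Keel's theorem to one hypersurface section. The proof needs neither the nonvanishing theorem nor the abundance for klt threefolds of Kodaira dimension one or two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal models of threefolds exist in characteristic $>5$ by the work of Hacon--Xu, Birkar and Birkar--Waldron (\cite{HX15,Bir16,BW17}), and in characteristic $5$ by the work of Hacon--Witaszek (\cite{HW22}). The next step of the Minimal Model Program (MMP) is the following statement.\\

\noindent\textbf{Abundance conjecture.} The divisor $K_X+B$ of a projective log canonical (lc) pair $(X,B)$ is semi-ample whenever it is nef.\\

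For threefolds in characteristic $>5$, Waldron settled the case of lc pairs with $\kappa(K_X+B)=3$ (\cite{Wal18}) and the case of klt pairs with $\kappa(K_X+B)=2$ (\cite{Wal17}). Das--Waldron and Zhang settled the case of klt pairs with $\kappa(K_X+B)=1$ (\cite{DW19,Zha19}). Xu then proved the following theorem, which contains all of these (\cite[Theorem 1.6]{Xu22}).

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $k$ be an algebraically closed field of characteristic $>3$, and $(X,B)$ a projective lc threefold pair over $k$. Suppose that $K_X+B$ is nef and $\kappa(K_X+B)\geq 1$. Then $K_X+B$ is semi-ample.
\end{theorem}

For later work on the remaining cases of the conjecture, see \cite{Xu23,BWX26,OAI26}. None of it is used here.

The proof in \cite{Xu22} runs a series of $(K_X+B)$-trivial MMPs for lc pairs. To control them, it first establishes the nonvanishing theorem for lc threefolds and deduces the termination of pseudo-effective flips. This relies on nonvanishing for terminal threefolds (\cite{XZ19}), on subadditivity of Kodaira dimensions (\cite{Zha20}) and on a weak canonical bundle formula (\cite{Wit21}). It also requires extending the known cases of klt abundance to characteristic $5$.

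In this paper we prove Theorem \ref{intro-main} without any of these results. From the threefold MMP we take only the dlt MMP with scaling and the klt base point free theorem, both stated for $p>3$ in \cite{HW22}. Algebraic spaces and nef reduction maps do not appear. In particular, Xu's nonvanishing theorem is neither used nor reproved.

The simplification comes from two statements. The first is a version of Keel's theorem for divisors which are not big. Its point is that only surfaces have to be examined: numerically trivial curves outside them can be ignored, even if they meet these surfaces.

\begin{proposition}[Proposition \ref{criterion}]\label{intro-criterion}
Let $L$ be a nef $\Q$-Cartier $\Q$-divisor with $\kappa(L)=2$ on a normal projective threefold over an algebraically closed field of characteristic $>0$. There are only finitely many prime divisors $F$ with $L|_F\equiv 0$. If $L$ is semi-ample on their union, then $L$ is semi-ample.
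\end{proposition}

The second (Proposition \ref{model}) concerns $L=K_X+B$. It says that we may give all these divisors coefficient one on a log resolution and pass to a minimal model, without changing the pullback of $L$ to a common resolution.\\

\noindent\textbf{Outline of the proof of Theorem \ref{intro-main}.}

Put $L=K_X+B$. Suppose that $\kappa(L)=2$. By Proposition \ref{model}, we may assume that $(X,B)$ is $\Q$-factorial dlt and that every surface on which $L$ is numerically trivial lies in $\lfloor B\rfloor$. By adjunction and the abundance for surfaces, $L$ is semi-ample on $\lfloor B\rfloor$. Proposition \ref{intro-criterion} finishes the proof.

If $\kappa(L)=3$, we use the same construction with a suitable scaling divisor, and apply Keel's theorem on the threefold itself. If $\kappa(L)=1$, we apply the abundance for surfaces to the generic fibre of a fibration over a curve. No threefold MMP is needed in this case.

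Several ideas come from earlier work. Keel's theorem is applied to an ample surface in \cite[Proposition 5.7]{Xu22}, which treats the case of Proposition \ref{intro-criterion} with no divisors $F$. A related criterion is \cite[Lemma 7.1]{BW17}. For klt pairs, Waldron removes the divisors $F$ one at a time by increasing their coefficients slightly (\cite{Wal17}, following \cite{Kol92}). Raising coefficients to one on a resolution is a standard device in the study of abundance (\cite{Kol92}, \cite[Lemma 4.6]{Wit21}). Our treatment of $\kappa(L)=3$ follows the strategy of \cite{Wal18}, and that of $\kappa(L)=1$ follows the classical argument of \cite{Kaw85}. We write out both, so that the proof is complete in characteristic $5$.\\

\noindent\textbf{Notation and conventions.}

$\bullet$ Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are integral, and are defined over $k$ unless another field is named.

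$\bullet$ Boundaries are effective $\Q$-divisors. Our terminology for pairs is that of \cite{KM98,Kol13}. Closed subsets carry the reduced scheme structure.

$\bullet$ A contraction is a morphism $f:W\to Z$ of normal projective varieties with $f_*\sO_W=\sO_Z$. A divisor on $W$ is vertical if its support does not dominate $Z$.

$\bullet$ Resolutions are projective. Log resolutions of divisors and of linear systems on threefolds exist by \cite{CP}.

$\bullet$ The negativity lemma (\cite[Lemma 3.39]{KM98}, \cite[2.3]{Bir16}) is the following statement. If $q$ is a projective birational morphism of normal varieties, $-G$ is $q$-nef and $q_*G\geq 0$, then $G\geq 0$.

\section{Preliminaries}

This section states the theorems that we quote. It also contains two known lemmas, with proofs.

\subsection{Keel's theorem and descent}

Let $L$ be a nef $\Q$-line bundle on a projective $k$-scheme $V$. Its exceptional locus $\E(L)$ is the union of the positive-dimensional subvarieties on which $L$ is not big. It is a union of finitely many such subvarieties (\cite[1.2]{Kee99}).

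\begin{theorem}\label{keel}
Let $V$ and $L$ be as above.
\begin{enumerate}
\item \textup{(\cite[Theorem 0.2]{Kee99})} If $L|_{\E(L)}$ is semi-ample, then so is $L$.
\item \textup{(\cite[Lemmas 1.4 and 2.10]{Kee99})} Let $g:V'\to V$ be either a finite universal homeomorphism, or a surjective morphism of projective varieties with $V$ normal. If $g^*L$ is semi-ample, then so is $L$.
\item \textup{(\cite[Theorem 1.1]{CMM14})} If $H$ is ample and $\varepsilon>0$ is a sufficiently small rational number, then the stable base locus of $L-\varepsilon H$ is $\E(L)$.
\end{enumerate}
\end{theorem}

The next lemma goes back to \cite[Proposition 2.1]{Kaw85}; see also \cite[Lemma 3.2]{Wal17}.

\begin{lemma}\label{descent}
Let $f:W\to Z$ be a contraction with equidimensional fibres onto a smooth variety. Let $M\geq 0$ be a vertical $f$-nef $\Q$-Cartier $\Q$-divisor. Then $M=f^*D$ for a $\Q$-divisor $D\geq 0$.
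\end{lemma}

\begin{proof}
By equidimensionality, each vertical prime divisor maps onto a prime divisor of $Z$. For a prime divisor $\Gamma\subset Z$, let $d_\Gamma$ be the maximum of $\mult_V M/\mult_V f^*\Gamma$ over the components $V$ of $f^*\Gamma$. Put $D=\sum d_\Gamma\Gamma$ and $R=f^*D-M$. Then $R\geq 0$, and $\Supp R$ does not contain $f^{-1}(\Gamma)$ for any $\Gamma$.

Suppose that $R$ has a component, with image $\Gamma$. Then some fibre over $\Gamma$ meets $\Supp R$ without being contained in it. This fibre is connected, so it contains a curve $C$ with $R\cdot C>0$. But $R\cdot C=-M\cdot C\leq 0$. Hence $R=0$.
\end{proof}

\subsection{Abundance for surfaces}

\begin{theorem}[Tanaka]\label{surface}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Tan16})} If $(S,\Theta)$ is a projective slc surface pair over $k$ and $K_S+\Theta$ is nef, then $K_S+\Theta$ is semi-ample.
\item \textup{(\cite{Tan18,Tan20})} Let $(F,\Theta)$ be a projective lc surface pair over any field of characteristic $p$, with $F$ regular and $\kappa(K_F+\Theta)\geq 0$. Then there is a birational morphism $g:F\to F'$ to a normal projective surface such that $K_{F'}+g_*\Theta$ is semi-ample and $K_F+\Theta\geq g^*(K_{F'}+g_*\Theta)$.
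\end{enumerate}
\end{theorem}

\subsection{MMP for threefolds in characteristic $>3$}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{HW22}}]\label{mmp}
Assume that $p>3$.
\begin{enumerate}
\item Let $(Y,\Delta)$ be a $\Q$-factorial projective dlt threefold pair with $K_Y+\Delta$ pseudo-effective, and let $A$ be an ample $\Q$-divisor. Then one can run a $(K_Y+\Delta)$-MMP with scaling of $A$, and it ends with a $\Q$-factorial projective dlt pair $(X',B')$ such that $K_{X'}+B'$ is nef.
\item If $(X,B)$ is a projective klt threefold pair and $K_X+B$ is nef and big, then $K_X+B$ is semi-ample.
\end{enumerate}
\end{theorem}

\begin{remark}\label{scaling}
In (1), let $A'$ be the pushforward of $A$ to $X'$. Then $K_{X'}+B'+\lambda A'$ is nef for some $\lambda>0$: take the scaling number of the last step, or any $\lambda$ if there is no step. By convexity, $K_{X'}+B'+tA'$ is nef for all $t\in[0,\lambda]$.
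\end{remark}

\subsection{Adjunction}

The following lemma is \cite[Theorem 1.3]{Wal18} when $p>5$, and it is extended to all $p$ in \cite[Section 2.5]{Xu22}. We follow Waldron's proof, except that we replace the normality of lc centres by Grothendieck's connectedness theorem (\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}):
\begin{quote}
if $(R,\mathfrak m)$ is a complete Noetherian local domain of dimension $\geq 3$ and $u\in\mathfrak m$, then the punctured spectrum of $R/(u)$ is connected.
\end{quote}
This theorem is applied to $\Q$-Cartier divisors in a similar way in \cite{BPRZ25}.

\begin{lemma}\label{adjunction}
Let $(X,B)$ be a $\Q$-factorial projective dlt threefold pair with $K_X+B$ nef. Then $(K_X+B)|_{\lfloor B\rfloor}$ is semi-ample.
\end{lemma}

\begin{proof}
Put $S=\lfloor B\rfloor$ and let $\sigma:S'\to S$ be its $S_2$-fication. The scheme $S'$ is reduced of pure dimension two. The morphism $\sigma$ is finite and surjective, and it is an isomorphism outside finitely many closed points of $S$.

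Let $x\in S$ be a closed point. Since $X$ is normal, $\widehat\sO_{X,x}$ is a domain of dimension three. Since $S$ is $\Q$-Cartier, it is cut out set-theoretically near $x$ by one equation. So the punctured spectrum of $\widehat\sO_{S,x}$ is connected. On the other hand, $\sigma$ identifies it with the disjoint union of the punctured spectra of the rings $\widehat\sO_{S',y}$ for $y\in\sigma^{-1}(x)$, each of which is nonempty. Hence $\sigma^{-1}(x)$ is a single point. Thus $\sigma$ is finite and bijective with trivial residue field extensions, so it is a universal homeomorphism.

The surface $S$ is regular or nodal in codimension one (\cite[2.32]{Kol13}), so $S'$ is demi-normal. Adjunction (\cite[Section 4.1]{Kol13}) gives an effective different $\Theta$ with
\[
\sigma^*\big((K_X+B)|_S\big)\sim_\Q K_{S'}+\Theta,
\]
and the induced pair on the normalization of $S'$ is lc because $(X,B)$ is lc. Therefore $(S',\Theta)$ is slc. Now apply Theorem \ref{surface}(1) and Theorem \ref{keel}(2).
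\end{proof}

\section{Abundance for lc threefold pairs with $\kappa\geq 1$}

The goal of this section is the following theorem.

\begin{theorem}\label{main}
Assume that $p>3$. Let $(X,B)$ be a projective lc threefold pair such that $K_X+B$ is nef and $\kappa(K_X+B)\geq 1$. Then $K_X+B$ is semi-ample.
\end{theorem}

\subsection{Preparation}

In this subsection $X$ is a normal projective threefold, $H$ is a very ample divisor on $X$, and $L$ is a nef $\Q$-Cartier $\Q$-divisor with $\kappa(L)\geq 2$. The numerical dimension of $L$ is at least $\kappa(L)$, so $L^2\cdot H>0$.

\begin{definition}\label{null}
A prime divisor $F\subset X$ is \emph{$L$-null} if

$\bullet$ $\kappa(L)=2$ and $L|_F\equiv 0$, or

$\bullet$ $\kappa(L)=3$ and $L^2\cdot F=0$.

\noindent We write $N(L)$ for the union of the $L$-null divisors.
\end{definition}

If $\rho:W\to X$ is a birational contraction, then $F$ is $L$-null if and only if its strict transform is $\rho^*L$-null. When $\kappa(L)=3$, the $L$-null divisors are the two-dimensional components of $\E(L)$, so there are finitely many. When $\kappa(L)=2$, finiteness is part of the next result.

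\begin{proposition}\label{criterion}
Suppose that $\kappa(L)=2$. Then there are only finitely many $L$-null divisors. If $L|_{N(L)}$ is semi-ample, then $L$ is semi-ample.
\end{proposition}

\begin{proof}
\noindent Step 1. We descend $L$ to a surface.

Choose $m$ such that $|mL|$ maps $X$ onto a surface. Resolve this linear system and take the Stein factorization. Then flatten the resulting morphism (\cite[Th\'eor\`eme 5.2.2]{RG71}), resolve the base and normalize the total space. We obtain a birational contraction $\phi:W\to X$ and a contraction $f:W\to Z$ with one-dimensional fibres onto a smooth surface, such that
\[
P:=\phi^*L\sim_\Q f^*A+M
\]
with $A$ nef and big and $M\geq 0$. Since $P$ and $f^*A$ are nef and $P$ is not big,
\[
0=P^3\geq P^2\cdot f^*A\geq P\cdot(f^*A)^2=M\cdot (f^*A)^2 .
\]
As $A^2>0$, the divisor $M$ is vertical. It is also $f$-nef. By Lemma \ref{descent}, $P\sim_\Q f^*D$ for a nef and big $\Q$-divisor $D$ on $Z$.

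Put $\Sigma=\phi(f^{-1}\E(D))$. This is a proper closed subset of $X$ on which $L$ is numerically trivial, so its two-dimensional components are $L$-null. Conversely, the strict transform of an $L$-null divisor maps onto a positive-dimensional subvariety of $Z$ on which $D\equiv 0$, hence into $\E(D)$. So $N(L)$ is the union of the two-dimensional components of $\Sigma$. This proves finiteness.\\

\noindent Step 2. We show that, for general $T\in|2H|$, every curve $C\subset T$ with $L\cdot C=0$ lies in $N(L)$.

Let $C\subset X$ be a curve with $L\cdot C=0$ and $C\not\subset N(L)$. A curve in $W$ dominating $C$ is mapped by $f$ into $\E(D)$ or to a point. Hence $C$ is a component of $\Sigma$, or a component of $X_z:=\phi(f^{-1}(z))$ for some closed point $z\in Z$. A general $T$ contains none of the finitely many curves of the first kind.

For the second kind, consider
\[
I=\{(z,T)\in Z\times|2H| \ :\ \dim (X_z\cap T)\geq 1\}.
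\]
The sets $X_z$ are the fibres over $Z$ of the image of $W$ in $Z\times X$, so $I$ is closed by semicontinuity of fibre dimension. Three distinct points of a projective space impose independent conditions on quadrics. Hence the members of $|2H|$ containing a given curve form a linear subspace of codimension at least $3$. Each $X_z$ contains only finitely many curves, so
\[
\dim I\leq \dim Z+\dim|2H|-3<\dim|2H|.
\]
Thus a general $T$ contains no curve of the second kind either.\\

\noindent Step 3. We apply Keel's theorem on $T$.

A general $T$ is integral by Bertini's theorem. The divisor $L|_T$ is nef and big because $L^2\cdot H>0$, and $\E(L|_T)\subseteq N(L)$ by Step 2. So if $L|_{N(L)}$ is semi-ample, then $L|_T$ is semi-ample by Theorem \ref{keel}(1).

Let $T_W\subset W$ be the strict transform of $T$. Then $(f^*D)|_{T_W}$ is semi-ample and big; in particular $f(T_W)=Z$. By Theorem \ref{keel}(2), $D$ is semi-ample. Hence $\phi^*L$ is semi-ample, and so is $L$.
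\end{proof}

Next we show that adding null divisors to $L$ always destroys nefness. For big divisors, compare \cite{FKL16}.

\begin{lemma}\label{hodge}
Let $\rho:W\to X$ be a resolution. Let $G\geq 0$ be a $\Q$-divisor on $W$ such that every component of $\rho_*G$ is $L$-null. If $\rho^*L+G$ is nef, then $G=0$.
\end{lemma}

\begin{proof}
Put $P=\rho^*L$ and $H_W=\rho^*H$. We claim that for every nef $\Q$-divisor $Q$ on $W$,
\begin{equation}\label{eq:hodge}
P^2\cdot Q>0\ \text{ and }\ P\cdot G\cdot Q=0\quad\Longrightarrow\quad H_W\cdot G\cdot Q=0 .
\end{equation}
The form $b(D_1,D_2)=D_1\cdot D_2\cdot Q$ on $N^1(W)_\R$ has at most one positive eigenvalue. For ample $Q$ this is the Hodge index theorem on a surface section, and the nef case is a limit. Since $b(P,P)>0$, the form $b$ is negative semi-definite on $P^\perp$. Now $G\in P^\perp$, and
\[
b(G,G)=(P+G)\cdot G\cdot Q\geq 0
\]
because $P+G$ and $Q$ are nef and $G$ is effective. So $b(G,G)=0$, and $G$ is orthogonal to all of $P^\perp$. It is also orthogonal to $P$, hence to every class. This proves \eqref{eq:hodge}.

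We have $P\cdot G\cdot H_W=0$. If $\kappa(L)=2$, this follows from the hypothesis and the projection formula. If $\kappa(L)=3$, they give $P^2\cdot G=0$, and we apply \eqref{eq:hodge} with $Q=P$.

Now \eqref{eq:hodge} with $Q=H_W$ gives $\rho_*G\cdot H^2=0$, so $G$ is $\rho$-exceptional. Since $G$ is $\rho$-nef, the negativity lemma gives $G\leq 0$.
\end{proof}

\subsection{Moving the null divisors into the boundary}

\begin{proposition}\label{model}
Assume that $p>3$. Let $(X,B)$ be a projective lc threefold pair such that $L=K_X+B$ is nef and $\kappa(L)\geq 2$. Let $\pi:Y\to X$ be a log resolution of $X$ and $\Supp B\cup N(L)$. Define a boundary $\Delta$ on $Y$ as follows: the $\pi$-exceptional divisors and the strict transforms of the $L$-null divisors have coefficient one, and every other prime divisor has its coefficient in $\pi_*^{-1}B$.

Then $K_Y+\Delta$ is pseudo-effective. Let $\psi:(Y,\Delta)\dashrightarrow(X',B')$ be any MMP as in Theorem \ref{mmp}\textup{(1)}, and put $L'=K_{X'}+B'$. Then
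\begin{enumerate}
\item $L$ and $L'$ have the same pullback to a common resolution of $X$ and $X'$, and
\item $N(L')\subseteq\lfloor B'\rfloor$.
\end{enumerate}
In particular $\psi_*\pi^*L=L'$ and $\kappa(L')=\kappa(L)$, and $L$ is semi-ample if and only if $L'$ is.
\end{proposition}

\begin{proof}
Since $(X,B)$ is lc, we have
\[
K_Y+\Delta=\pi^*L+E,\qquad E\geq 0,\qquad \Supp\pi_*E\subseteq N(L).
\]
In particular $K_Y+\Delta$ is pseudo-effective. Let $r:W\to Y$ and $q:W\to X'$ be a common resolution. Put $\rho=\pi\circ r$ and
\[
G=q^*L'-\rho^*L .
\]
The divisor $-G$ is $q$-nef. As $\psi$ extracts no divisor, $q_*G=\psi_*E\geq 0$. So $G\geq 0$ by the negativity lemma.

Since $\psi$ is a $(K_Y+\Delta)$-MMP, we have $q^*L'\leq r^*(K_Y+\Delta)$, that is, $G\leq r^*E$. Hence $\rho_*G$ is supported in $N(L)$. Finally, $\rho^*L+G=q^*L'$ is nef. Lemma \ref{hodge} gives $G=0$, which is (1).

Let $F'$ be an $L'$-null divisor, and let $F$ be its strict transform on $Y$. By (1), $F$ is $\pi^*L$-null. So $F$ is either $\pi$-exceptional or the strict transform of an $L$-null divisor. In both cases it has coefficient one in $\Delta$. Since $B'=\psi_*\Delta$, this proves (2).
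\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Put $L=K_X+B$.\\

\noindent\textbf{Case of $\kappa(L)=2$.} Take $(X',B')$ as in Proposition \ref{model}. By Lemma \ref{adjunction}, $L'$ is semi-ample on $\lfloor B'\rfloor$, hence on $N(L')$. By Proposition \ref{criterion}, $L'$ is semi-ample, and therefore so is $L$.\\

\noindent\textbf{Case of $\kappa(L)=3$.} By Proposition \ref{model} we may assume that $X$ is $\Q$-factorial. We apply that proposition again, now with a particular resolution and scaling divisor.

By Theorem \ref{keel}(3), there are an ample Cartier divisor $H$ and an integer $m>0$ such that $mL$ is Cartier and the base locus of $|mL-H|$ is $\E(L)$. Choose $\pi:Y\to X$ in Proposition \ref{model} so that it also resolves this linear system. Thus
\[
\pi^*(mL-H)\sim M+F_1,
\]
where $M$ is base point free, $F_1\geq 0$ and $\pi(\Supp F_1)\subseteq\E(L)$. As $X$ is $\Q$-factorial, there is a $\pi$-exceptional $\Q$-divisor $F_2\geq 0$ with $\pi^*H-F_2$ ample. Then $\pi^*L-\frac1m(F_1+F_2)$ is ample. Every component of $F_1+F_2$ is exceptional or is the strict transform of an $L$-null divisor, so it lies in $\lfloor\Delta\rfloor$. For a small rational $\delta>0$, put
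\[
G=\tfrac1m(F_1+F_2)+\delta\lfloor\Delta\rfloor .
\]
Then $\Supp G=\lfloor\Delta\rfloor$ and $A:=\pi^*L-G$ is ample.

Let $\psi:(Y,\Delta)\dashrightarrow (X',B')$ be an MMP with scaling of $A$. Put $G'=\psi_*G$ and $S=\lfloor B'\rfloor=\Supp G'$. By Proposition \ref{model}, $\psi_*A=L'-G'$. So Remark \ref{scaling} shows that $L'-\varepsilon G'$ is nef for all small rational $\varepsilon>0$. For small $\varepsilon$ this divisor is also big, and the pair $(X',B'-\varepsilon G')$ is klt. By Theorem \ref{mmp}(2), $L'-\varepsilon G'$ is semi-ample.

The two-dimensional components of $\E(L')$ lie in $S$ by Proposition \ref{model}(2). Let $C_1,\dots,C_n$ be the components of $\E(L')$ not contained in $S$. They are curves with $L'\cdot C_i=0$, so
\[
0\leq (L'-\varepsilon G')\cdot C_i=-\varepsilon\, G'\cdot C_i\leq 0 .
\]
Hence $C=\bigcup C_i$ is disjoint from $S$, and $L'|_C\sim_\Q(L'-\varepsilon G')|_C$ is semi-ample. By Lemma \ref{adjunction}, $L'|_S$ is semi-ample. Since $\E(L')\subseteq S\sqcup C$, Theorem \ref{keel}(1) shows that $L'$ is semi-ample. Therefore so is $L$.\\

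\noindent\textbf{Case of $\kappa(L)=1$.} Choose $m$ such that $|mL|$ maps $X$ onto a curve. Let $\pi:Y\to X$ be a log resolution of $(X,B)$ and of $|mL|$. The Stein factorization gives a contraction $f:Y\to Z$ onto a smooth curve with
\[
\pi^*L\sim_\Q f^*A+M,
\]
where $A$ is ample and $M\geq 0$. Let $\Delta$ be the sum of $\pi_*^{-1}B$ and the reduced exceptional divisor. Then $K_Y+\Delta=\pi^*L+E$ with $E\geq 0$ exceptional, so $\kappa(K_Y+\Delta)=1$.

The generic fibre $F$ of $f$ is a regular projective surface over $K=k(Z)$. The pair $(F,\Theta:=\Delta|_F)$ is lc, and
\[
K_F+\Theta\sim_\Q (M+E)|_F\geq 0 .
\]
Let $g:F\to F'$ be as in Theorem \ref{surface}(2). We claim that the semi-ample divisor $K_{F'}+g_*\Theta$ is $\Q$-linearly trivial.

If not, then $\dim_K H^0(F,a(K_F+\Theta))\geq 2$ for some sufficiently divisible $a>0$. For large and divisible $b$, the sheaf $f_*\sO_Y(a(K_Y+\Delta))\otimes\sO_Z(bA)$ is globally generated. So $a(K_Y+\Delta)+bf^*A$ has two sections whose ratio $u\in k(Y)$ does not lie in $K$. As $f$ is a contraction, $u$ is transcendental over $K$. Since
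\[
K_Y+\Delta-f^*A\sim_\Q M+E\geq 0,
\]
both $u$ and some nonconstant element of $K$ are ratios of sections of multiples of $K_Y+\Delta$. They are algebraically independent over $k$. This contradicts $\kappa(K_Y+\Delta)=1$ and proves the claim.

By the claim, the effective divisor $g_*((M+E)|_F)$ is $\Q$-linearly trivial, so it is zero. Thus $M|_F$ is $g$-exceptional. It is also effective and nef, so $M|_F=0$ by the negativity lemma. Hence $M$ is vertical, and it is $f$-nef. Lemma \ref{descent} gives $M=f^*D$ with $D\geq 0$. Then $\pi^*L\sim_\Q f^*(A+D)$, and $A+D$ is ample on the curve $Z$. Therefore $L$ is semi-ample.
\end{proof}

\begin{remark}
The hypothesis $p>3$ enters only through Theorem \ref{mmp}. The case $\kappa(L)=1$ is therefore proved in every positive characteristic. The case $\kappa(L)=2$ needs only one terminating MMP for the log smooth pair $(Y,\Delta)$ of Proposition \ref{model}.
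\end{remark}

\section{Applications}

We recover the finite generation of log canonical rings (\cite[Theorem 6.1]{Xu22}), now independently of the nonvanishing theorem.

\begin{corollary}
Assume that $p>3$. For every projective lc threefold pair $(X,B)$, the $k$-algebra
\[
\bigoplus_{m\geq 0}H^0\big(X,\lfloor m(K_X+B)\rfloor\big)
\]
is finitely generated.
\end{corollary}

\begin{proof}
It suffices to treat a Veronese subalgebra. If $\kappa(K_X+B)\leq 0$, one of these is $k$ or $k[t]$. Otherwise, take a log resolution, with boundary the strict transform of $B$ plus the reduced exceptional divisor, and pass to a minimal model by Theorem \ref{mmp}(1). These operations preserve the sections in sufficiently divisible degrees. On the minimal model the log canonical divisor is semi-ample by Theorem \ref{main}, so its section ring is finitely generated.
\end{proof}

\begin{thebibliography}{BPRZ25}

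\bibitem[BPRZ25]{BPRZ25} J. Baudin, Zs. Patakfalvi, L. R\"osler and M. Zdanowicz, \emph{On Gorenstein $\Q_p$-rational threefold and fourfold singularities}, arXiv:2506.15491.

\bibitem[BWX26]{BWX26} F. Bernasconi, J. Witaszek and Z. Xu, \emph{Abundance for threefolds in characteristic $p>42$}, arXiv:2610.10439.

\bibitem[Bir16]{Bir16} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[BW17]{BW17} C. Birkar and J. Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. \textbf{313} (2017).

\bibitem[CMM14]{CMM14} P. Cascini, J. McKernan and M. Musta\c{t}\u{a}, \emph{The augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. \textbf{57} (2014).

\bibitem[CP]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

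\bibitem[DW19]{DW19} O. Das and J. Waldron, \emph{On the abundance problem for 3-folds in characteristic $p>5$}, Math. Z. \textbf{292} (2019).

\bibitem[FKL16]{FKL16} M. Fulger, J. Koll\'ar and B. Lehmann, \emph{Volume and Hilbert function of $\R$-divisors}, Michigan Math. J. \textbf{65} (2016).

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[HW22]{HW22} C. Hacon and J. Witaszek, \emph{The minimal model program for threefolds in characteristic 5}, Duke Math. J. \textbf{171} (2022); arXiv:1911.12895.

\bibitem[HX15]{HX15} C. Hacon and C. Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. \textbf{79} (1985).

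\bibitem[Kee99]{Kee99} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Log abundance in numerical dimension one for threefolds in positive characteristic}, preprint, October 2026, github.com/openai/math.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[Tan16]{Tan16} H. Tanaka, \emph{Abundance theorem for semi log canonical surfaces in positive characteristic}, Osaka J. Math. \textbf{53} (2016).

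\bibitem[Tan18]{Tan18} H. Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Tan20]{Tan20} H. Tanaka, \emph{Abundance theorem for surfaces over imperfect fields}, Math. Z. \textbf{295} (2020).

\bibitem[Wal17]{Wal17} J. Waldron, \emph{Finite generation of the log canonical ring for 3-folds in char $p$}, Math. Res. Lett. \textbf{24} (2017).

\bibitem[Wal18]{Wal18} J. Waldron, \emph{The LMMP for log canonical 3-folds in characteristic $p>5$}, Nagoya Math. J. \textbf{230} (2018).

\bibitem[Wit21]{Wit21} J. Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021).

\bibitem[XZ19]{XZ19} C. Xu and L. Zhang, \emph{Nonvanishing for 3-folds in characteristic $p>5$}, Duke Math. J. \textbf{168} (2019).

\bibitem[Xu22]{Xu22} Z. Xu, \emph{Note on the 3-dimensional log canonical abundance in characteristic $>3$}, arXiv:2212.04039.

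\bibitem[Xu23]{Xu23} Z. Xu, \emph{Abundance for threefolds in positive characteristic when $\nu=2$}, arXiv:2307.03938.

\bibitem[Zha19]{Zha19} L. Zhang, \emph{Abundance for non-uniruled 3-folds with non-trivial Albanese maps in positive characteristics}, J. Lond. Math. Soc. \textbf{99} (2019).

\bibitem[Zha20]{Zha20} L. Zhang, \emph{Abundance for 3-folds with non-trivial Albanese maps in positive characteristic}, J. Eur. Math. Soc. \textbf{22} (2020).

\end{thebibliography}

\end{document}
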